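\documentclass[pre,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\moy}[1]{\left\langle #1\right\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pin}[1]{\|#1\|_{\bullet}}

\begin{document}

\title{Current cumulants of all orders in the symmetric exclusion process\\ in two and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the symmetric simple exclusion process (SEP) on the infinite line, all the cumulants of the integrated current $Q_t$ through a bond are known. On the infinite lattice in dimension $D\ge2$, the known result is the variance, which is linear in time. Here we treat the cumulants of every order, rigorously and at arbitrary density $\rho$. For $D\ge3$ they all grow at most linearly. For $D=2$ the cumulant of order $2n$ behaves as $t(\ln t)^{n-1}$, with an amplitude that we obtain in closed form. For instance, $\langle Q_t^4\rangle_c\simeq\frac{3}{2\pi}\rho(1-\rho)(1-2\rho)^2\,t\ln t$. At half filling all the logarithms cancel. We also determine the large deviations of $Q_t$ on the scale $t/\sqrt{\ln t}$, which are governed by Kepler's equation.
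\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The statistics of the current carried by interacting particles can be computed exactly in very few models. The best understood is the symmetric exclusion process (SEP)~\cite{Spitzer}, in which each particle jumps at unit rate to each vacant neighbouring site. On the infinite line, the generating function of the integrated current $Q_t$ through a bond was found in~\cite{DG}, and later recovered~\cite{MMS} from the macroscopic fluctuation theory (MFT)~\cite{MFT}. All the cumulants scale as $\sqrt t$. In finite systems coupled to reservoirs they all scale as $t$~\cite{BD,ABDS}.

Less is known on infinite lattices of dimension $D\ge2$. The MFT of the current through a macroscopic circle in the plane was solved recently~\cite{Li}. For such a closed contour the current is the change in a number of particles. This is no longer so for a slit or a single bond, around which particles can circulate~\cite{BDL}. For a single bond, Berlioz, Venturelli, Grabsch and B\'enichou~\cite{BVGB} showed that the variance is linear in $t$. They also proposed that higher cumulants could be reached by expanding a stationary saddle point of a microscopic action. We are not aware of any result beyond the variance for this problem.

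Here we study all the cumulants of $Q_t$ on $\mathbb Z^D$ at equilibrium, and prove three results.
\begin{itemize}
\item[(i)] For $D=2$, the cumulant of order $2n$ is an explicit polynomial in the density times $t(\ln t)^{n-1}$, up to lower-order terms: see Eq.~\eqref{eq:main}. The linear growth of the variance therefore does not extend to higher orders.
\item[(ii)] For $D\ge3$, and for $D=2$ at half filling, every cumulant divided by $t$ has a finite limit: see Eq.~\eqref{eq:linear}.
\item[(iii)] For $D=2$, the current obeys a large deviation principle at speed $t/\ln t$, with an explicit generating function and rate function: see Eqs.~\eqref{eq:Psi} and~\eqref{eq:rate}.
\end{itemize}
The first two rest on a bound for multi-time connected correlations. For $m$ times separated by gaps of order $s$, it gives a decay $s^{-(m-1)D/2}$. Earlier bounds, due to Erhard and Hairer~\cite{EH} (see also~\cite{EHX}), involve products along cycles and give $s^{-mD/4}$, which would not suffice here.

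Section~\ref{sec:known} fixes the notation and collects known results. Section~\ref{sec:micro} analyses the multi-time correlations, and Section~\ref{sec:cumulants} deduces the cumulants of the current. The large deviations are derived and discussed in Section~\ref{sec:LD}. We conclude in Section~\ref{sec:conclusion}. A smoothing estimate is proved in the Appendix.

\section{Known results}
\label{sec:known}

Let $\eta_x\in\{0,1\}$ be the occupation of $x\in\mathbb Z^D$, and let $\tau_b$ exchange the occupations at the two ends of a bond $b$. The generator is $L=\sum_b(\tau_b-1)$, and $P_t=e^{tL}$. Initially the sites are occupied independently with probability $\rho\in(0,1)$, and $\moy{\cdot}_\rho$ is the average over this measure. We set
\begin{equation}
\chi=\rho(1-\rho),\qquad \rho=\sin^2(\theta/2),\qquad 0<\theta<\pi .
\end{equation}
The current $Q_t$ is the net number of jumps up to time $t$ across the bond $b_0$, from the origin $o$ to a neighbour $o'$. Its odd cumulants vanish by reflection, and for $D\ge 2$ its variance is~\cite{BVGB}
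\begin{equation}
\label{eq:variance}
\moy{Q_t^2}\underset{t\to\infty}{\simeq}2\chi\left(1-\frac1D\right)t .
\end{equation}

In $D=2$, logarithms are known to occur for another observable, the occupation time $\int_0^t\eta_o(s)\,\dd s$. Its variance behaves as $\chi\,t\ln t/(2\pi)$~\cite{Kipnis}. The probability that it is close to $t\sin^2(\vartheta/2)$ decays as $\exp[-\pi(\vartheta-\theta)^2t/\ln t]$ in our time units~\cite{CLL,LCL}. We will meet the same cost in Section~\ref{sec:LD}.

We use two published facts about the SEP. A polynomial is called multi-affine if it has degree at most one in each variable.
\begin{itemize}
\item[(A)] If a multi-affine polynomial $F$ has no zero when all its variables lie in the open unit disc, then neither has $(1-q)F+q\tau F$, for any transposition $\tau$ of the variables and any $0\le q\le1$. This is Theorem~4.20 of~\cite{BBL}, in the form given in Proposition~1.3 of~\cite{BB}.
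\item[(B)] For the SEP started from a fixed configuration, the probability that a finite set is fully occupied at time $t$ is at most the product of the occupation probabilities of its sites. This follows by duality from Proposition~VIII.1.7 of~\cite{Liggett}.
\end{itemize}
We also need the standard estimates on the propagator $p_t(x)$ of one particle. With $g(t)=(1+t)^{-D/2}$,
\begin{equation}
\label{eq:heat}
\begin{gathered}
\|p_t\|_\infty\le Cg(t),\qquad
\|\nabla p_t\|_1+\frac{\|\nabla p_t\|_\infty}{g(t)}\le\frac{C}{\sqrt{1+t}},\qquad
\sum_x\sqrt{p_t(x)}\le C(1+t)^{D/4},\\
\sum_{|x|>R}p_t(x)\le Ce^{-c\min(R,R^2/t)},\qquad
\Big|p_t(x)-\frac1{4\pi t}\Big|\le C\,\frac{1+|x|^2}{t^2}\quad(D=2).
\end{gathered}
\end{equation}
Throughout, $D\ge2$. The constants $C<\infty$ and $c,\delta>0$ may change from line to line. They may depend on $D$, $\rho$ and the order of the cumulant, but never on times or positions.

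\section{Microscopic calculation of the multi-time correlations}
\label{sec:micro}

To keep all sums finite, we work in this section on a torus so large that~\eqref{eq:heat} holds up to the longest time considered. The bounds are uniform in its size. They pass to $\mathbb Z^D$ because local correlations converge at fixed times.

\subsection{Expansion of the generating function}

We view a function of the configuration as a multi-affine polynomial $F(z)=\sum_AF_A\prod_{x\in A}z_x$ in the variables $z_x=\eta_x-\rho$, and we write $\partial_x=\partial/\partial z_x$. Then
\begin{equation}
\label{eq:basic}
\moy{F}_\rho=F(0),\qquad \moy{FF'}_\rho=\sum_A\chi^{|A|}F_AF'_A,\qquad \partial_\rho\moy{F}_\rho=\sum_x\partial_xF(0),
\end{equation}
where the last identity assumes that $F$, as a function of $\eta$, does not depend on $\rho$.

The generating function of the current is $\moy{e^{\lambda Q_t}}=\moy{e^{t(L+V)}1}_\rho$, where
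\begin{equation}
\label{eq:V}
V=(\sinh\lambda)J+(\cosh\lambda-1)K,\qquad J=(\eta_o-\eta_{o'})\tau_{b_0},\qquad K=(\eta_o-\eta_{o'})^2\tau_{b_0}.
\end{equation}
For the scalar product in~\eqref{eq:basic}, $J^\dagger=-J$ and $K^\dagger=K$. Since $J$ anticommutes with $\tau_{b_0}$, we can split it as
\begin{equation}
\label{eq:split}
J=J_-+J_+,\qquad J_-=\tfrac12J(1-\tau_{b_0}),\qquad J_+=\tfrac12(1-\tau_{b_0})J=-J_-^\dagger .
\end{equation}

More generally, let $O_1,\dots,O_m$ be operators with bounded matrix elements, each acting on the two variables of some bond. We insert them at times $t_1\le\dots\le t_m$, with gaps $s_i=t_{i+1}-t_i$. For $I=\{i_1<\dots<i_k\}$ we write $t_I=t_{i_k}$, and for $t\ge t_I$ we define
\begin{equation}
M_I^t=P_{t-t_{i_k}}O_{i_k}\cdots P_{t_{i_2}-t_{i_1}}O_{i_1}1,\qquad M_\emptyset^t=1 .
\end{equation}
We call $t-t_I$ the \emph{age} of $I$. Let $*$ be the product of polynomials with the rule $z_x^2=0$, and let $h_I=\prod_{i\in I}h_i$, where the $h_i$ are formal variables with $h_i^2=0$. As in the coupled-cluster method~\cite{CK}, we define connected parts $W_I^t$ by
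\begin{equation}
\label{eq:defW}
\sum_Ih_IM_I^t=\exp_*W^t,\qquad W^t=\sum_{I\ne\emptyset}h_IW_I^t .
\end{equation}
Each $W_I^t$ has degree at most $2|I|$. Its constant term $\kappa_I=W_I^t(0)$ does not depend on $t$, and is the usual connected correlation of the operators in $I$. For the full set we write $\kappa$, or $\kappa(O_1,\dots,O_m)$. It is unchanged if we reverse the order of the operators and gaps and take adjoints.

The logarithm of the Dyson series gives, order by order in $\lambda$,
\begin{equation}
\label{eq:Dyson}
\ln\moy{e^{\lambda Q_t}}=\sum_{m\ge1}\int_{\mathbb R_+^{m-1}}\Big(t-\sum_is_i\Big)_+\,\kappa(V,\dots,V)\,\dd s .
\end{equation}
For operators that do not depend on $\rho$, such as $J_\pm$ and $K$, the correlation $\kappa_I$ is a polynomial in $\rho$ of bounded degree. The Leibniz rule and~\eqref{eq:basic} then give the sum rule
\begin{equation}
\label{eq:sumrule}
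\partial_\rho\kappa_I=\sum_x\partial_xW_I^t(0).
\end{equation}

Between insertions, $W^t$ obeys a closed equation. For a bond $b=(x,y)$, decompose
\begin{equation}
\label{eq:decomp}
W=W^{(0)}+z_xW^{(x)}+z_yW^{(y)}+z_xz_yW^{(xy)},
\end{equation}
with coefficients free of $z_x$ and $z_y$, and set $\nabla_bW=W^{(x)}-W^{(y)}$. Then $\tau_bW-W=(z_y-z_x)\nabla_bW$, whose third $*$-power vanishes. The equation $\partial_tW=\sum_b[\exp_*(\tau_bW-W)-1]$ therefore reduces to
\begin{equation}
\label{eq:evolW}
\partial_tW=LW-\sum_{b=(x,y)}z_xz_y\,\nabla_bW*\nabla_bW .
\end{equation}
In particular, the linear coefficients $\partial_xW^t_I(0)$ solve the discrete heat equation.

\subsection{Norms and diagrams}

For a polynomial $F$ of bounded degree in complex variables, we set
\begin{equation}
\|F\|=\sup_{|z_x|\le1\ \forall x}|F(z)|,\qquad \pin{F}=\sup_x\|\partial_xF\|,\qquad
[F]=\sup_{x\sim y}\|(\partial_x-\partial_y)F\|+\sup_{x,y}\|\partial_x\partial_yF\|,
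\end{equation}
where $x\sim y$ denotes neighbours. For multi-affine $F$ one has $[F]\le3\pin F\le3\|F\|$. Since $P_t$ is an average of permutations of the variables, it does not increase $\|\cdot\|$ or $\pin{\cdot}$. We prove in Appendix~\ref{app:smoothing} that, for multi-affine $F$,
\begin{equation}
\label{eq:smoothing}
\pin{P_tF}\le Cg(t)\|F\|,\qquad [P_tF]\le C(1+t)^{-1/3}\pin F .
\end{equation}

For an array $T(x_1,\dots,x_k)$, let $\|T\|$ be the supremum of $|\sum T(x_1,\dots,x_k)\prod_if_i(x_i)|$ over functions with $|f_i|\le1$. Let the \emph{pinned norm} $\pin T$ be the largest such norm of an array obtained from $T$ by fixing one index. By Cauchy's formula and polarisation, the norms of a polynomial are equivalent to the corresponding norms of its symmetric coefficient arrays, with constants depending only on the degree. In particular, $\sum_x|\partial_xF(z)|\le C\|F\|$ on the unit polydisc.

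The Euclidean norms of the sections $T(x,\cdot)$ satisfy Littlewood's inequalities~\cite{Littlewood},
\begin{equation}
\label{eq:Littlewood}
\sup_x\|T(x,\cdot)\|_2\le\pin T,\qquad \sum_x\|T(x,\cdot)\|_2\le C\|T\| .
\end{equation}
To see this, evaluate $T(x,\cdot)$ on independent vectors of random signs. The result has root mean square $\|T(x,\cdot)\|_2$, and a comparable mean modulus by Khintchine's inequality.

\medskip
\textit{Bound on a connected diagram}. ---
A diagram has arrays $T_j$ as its vertices. Each line identifies two indices, which are summed over, and the remaining indices are free. If the diagram $\mathcal D$ is connected, then for any choice of a root vertex $T_0$,
\begin{equation}
\label{eq:diagram}
\|\mathcal D\|\le\|T_0\|\prod_{j\neq0}\pin{T_j},\qquad \pin{\mathcal D}\le\prod_j\pin{T_j}.
\end{equation}
Indeed, choose a spanning tree and cut every other line by writing $\delta_{xy}=\mathbb E[\xi_x\xi_y]$ with independent random signs. Then sum from the leaves to the root. Each vertex receives bounded functions, and passes on a function bounded by its pinned norm times the product of their bounds. For the second inequality, take as root the vertex that carries the fixed index.

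The same representation of $\delta_{xy}$ shows that multiplication by $\prod_{i<j}(1-\delta_{x_ix_j})$ is bounded in both norms. Discarding the terms of a polynomial that are not multi-affine thus costs only a constant.

\medskip
\textit{Diagrams for the time evolution}. ---
Let $G_\sigma(\zeta,z)=P_\sigma\prod_x(1+\zeta_xz_x)$, with $P_\sigma$ acting on $z$. By Trotter's formula, $P_\sigma$ is a limit of products of operators $1-q+q\tau_b$. Fact~(A) and Hurwitz's theorem show that $G_\sigma\ne0$ when all $|\zeta_x|,|z_x|<1$. As $G_\sigma$ is affine in each variable, every first derivative of $\Gamma_\sigma=\ln G_\sigma$ is bounded by $2$ on the polydisc of radius $1/2$. The Taylor coefficient arrays of $\Gamma_\sigma$ therefore have pinned norms bounded \emph{uniformly in} $\sigma$.

Since $G_\sigma$ is multi-affine in $\zeta$, we have
\begin{equation}
P_\sigma\exp_*W=e^{W(\partial_\zeta)}\,e^{\Gamma_\sigma(\zeta,z)}\big|_{\zeta=0}.
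\end{equation}
By Wick's theorem, the ordinary logarithm of the right-hand side is the sum of the connected diagrams whose lines join arrays of $W$ to $\zeta$-indices of arrays of $\Gamma_\sigma$. The $*$-logarithm is its multi-affine part. Only a bounded number of diagrams contribute to the coefficient of $h_I$, because $\Gamma_\sigma(0,z)=0$ and each array of $\Gamma_\sigma$ has as many $z$-indices as $\zeta$-indices. We obtain
\begin{equation}
\label{eq:propagate}
W_I^{t+\sigma}=P_\sigma W_I^t+\sum_{\mathcal P}N_{\mathcal P},\qquad
\|N_{\mathcal P}\|\le C\|W_{B_0}^t\|\prod_{B\ne B_0}\pin{W_B^t},\qquad
\pin{N_{\mathcal P}}\le C\prod_{B}\pin{W_B^t}.
\end{equation}
Here $\mathcal P$ runs over the partitions of $I$ into at least two blocks $B$, and $B_0$ is any block.

\subsection{Decay of the connected correlations}

Let $w_I$ be the product of $g$ over the time differences between consecutive elements of $I$, and let $w=\prod_ig(s_i)$. Consider a partition of $I$, and let $B_0$ be the block containing the last element. For $t\ge t_I$,
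\begin{equation}
\label{eq:tree}
w_{B_0}\prod_{B\ne B_0}w_B\,g(t-t_B)\le w_I .
\end{equation}
Indeed, each element of $I$ other than the last starts exactly one time interval on each side, and the interval on the right is the shorter one.

We now show by induction on $|I|$ that, at age $\sigma=t-t_I$,
\begin{equation}
\label{eq:bounds}
\text{(a)}\ \ \|W_I^t\|\le Cw_I,\qquad
\text{(b)}\ \ \pin{W_I^t}\le Cw_Ig(\sigma),\qquad
\text{(c)}\ \ [W_I^t]\le Cw_Ig(\sigma)(1+\sigma)^{-\delta}.
\end{equation}

\textit{Proof of (a)}. ---
Let $j$ be the last element of $I$, let $(x,y)$ be the bond of $O_j$, and take $W$ just before this insertion. In the notation~\eqref{eq:decomp}, put $R=W-W^{(0)}$. The operator $O_j$ commutes with $*$-multiplication by $W^{(0)}$. Hence $W_I^{t_j}$ is the coefficient of $h_{I\setminus j}$ in
\begin{equation}
\label{eq:insert}
\exp_*(-R)*O_j\exp_*R,\qquad \exp_*(\pm R)=1\pm R+z_xz_yW^{(x)}*W^{(y)} .
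\end{equation}
Only derivatives of $W$ occur here, so $\|W_I^{t_j}\|\le C\sum\prod_B\pin{W_B^{t_j}}$, with a sum over the partitions of $I\setminus j$. By (b) for smaller sets and~\eqref{eq:tree}, this is at most $Cw_I$. Applying~\eqref{eq:propagate} from time $t_j$, and~\eqref{eq:tree} once more, extends the bound to all $t\ge t_j$.

\textit{Proof of (b)}. ---
Apply~\eqref{eq:propagate} from time $t-\sigma/2$. The linear term is bounded using (a) and~\eqref{eq:smoothing}. The other terms are bounded using (b) for smaller sets and~\eqref{eq:tree}.

\textit{Proof of (c)}. ---
We may assume $\sigma\ge1$. Let $S_I$ be the coefficient of $h_I$ in the quadratic term of~\eqref{eq:evolW}. Differentiating it with respect to one variable $z_v$, and using $\sum_b|\partial_v\nabla_bF(z)|\le C\pin F$, gives
\begin{equation}
\pin{S_I}\le C\sum_{\emptyset\ne B\subsetneq I}\pin{W_B}\,[W_{I\setminus B}].
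\end{equation}
During the interval $[t-\sigma/2,t]$ this is at most $Cw_Ig(\sigma)\sigma^{-\delta}$, where $\delta\le1$ is the exponent already obtained for smaller sets. Duhamel's formula over a time $\sigma'\le\sigma/2$, together with~\eqref{eq:smoothing} and (b), yields
\begin{equation}
[W_I^t]\le Cw_Ig(\sigma)\left\{(1+\sigma')^{-1/3}+\sigma'\sigma^{-\delta}\right\}.
\end{equation}
The choice $\sigma'=\sigma^{\delta/2}/2$ gives (c) with exponent $\delta/6$. This completes the induction.

\medskip
\textit{Additional decay next to a current operator}. ---
Suppose that $O_j=J_-$. If $j=1$ then $\kappa=0$, since $J_-1=0$. Otherwise we use
\begin{equation}
J_-\exp_*R=\tfrac12\,J(z_o-z_{o'})\;\nabla_{b_0}W .
\end{equation}
Every term of~\eqref{eq:insert} now contains a factor controlled by (c), at an age of at least $s_{j-1}$. The bound at the insertion thus gains a factor $(1+s_{j-1})^{-\delta}$. In all later steps of the proofs of (a) and (b), exactly one block contains $j$, so this gain is kept. The case $O_j=J_+$ follows by reversal. Altogether,
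\begin{equation}
\label{eq:chain}
|\kappa|\le C\prod_{i=1}^{m-1}(1+s_i)^{-D/2},
\end{equation}
with an extra factor $(1+s_{j-1})^{-\delta}$ if $O_j=J_-$, or $(1+s_j)^{-\delta}$ if $O_j=J_+$. We call the gaps that gain such a factor \emph{marked}. By taking a geometric mean and reducing $\delta$, all the gains hold simultaneously.

\subsection{Factorisation across a long gap in \texorpdfstring{$D=2$}{D=2}}
\label{sec:cut}

Let $D=2$, and cut a gap $s=s_i\ge2$ at its midpoint. Put $I=\{1,\dots,i\}$ and $I'=\{i+1,\dots,m\}$. Let $W$ be built from the operators in $I$. Let $W'$ be built from the adjoints of those in $I'$, with time running backwards. Both are evaluated at the midpoint. By~\eqref{eq:basic}, $\kappa$ is the coefficient of $h_1\cdots h_m$ in the logarithm of
\begin{equation}
\moy{(\exp_*W)(\exp_*W')}_\rho=e^{W(\partial_\zeta)+W'(\partial_z)}\,e^{\sum_x\ln(1+\chi\zeta_xz_x)}\Big|_{\zeta=z=0}.
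\end{equation}
It is again a finite sum of connected diagrams. Their vertices are the blocks $B$ of a partition of $I$ and of a partition of $I'$, together with diagonal arrays having $k\ge1$ lines towards each side. Every block has age $\sigma_B\ge s/2$. If the root is a block of age at most $Cs$, then~\eqref{eq:diagram}, \eqref{eq:tree} and~\eqref{eq:bounds} give
\begin{equation}
\label{eq:cutbound}
|\mathcal D|\le Cs\prod_Bw_B\,g(\sigma_B)\le Cw .
\end{equation}

\textit{Diagrams with a cycle}. ---
The arrays of a block vanish when two indices coincide, so a nonzero diagram never has two lines between a block and the same diagonal vertex. A cycle therefore contains two distinct blocks $B_0$ and $B_1$. Use random signs to cut lines until this cycle is the only one left. The block $B_1$ and the trees hanging from it form a matrix $A(x,y)$. The rest of the diagram, rooted at $B_0$, forms a matrix $A'(x,y)$. By~\eqref{eq:Littlewood},
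\begin{equation}
\Big|\sum_{x,y}A(x,y)A'(x,y)\Big|\le C\|A'\|\sup_x\|A(x,\cdot)\|_2\le C\|A'\|\,\Big(\pin A\,\sup_{x,y}|A(x,y)|\Big)^{1/2}.
\end{equation}
In the last supremum two indices of $B_1$ are fixed, so (c) applies in place of (b). Provided that $B_0$ has age at most $Cs$, the diagram is at most $Cws^{-\delta}$.

\textit{Trees}. ---
Assume now that all the operators are among $J_\pm$ and $K$, and that $r=1+\sum_{j\ne i}s_j$ satisfies $r\le s$. If $I$ is split into $k$ blocks, \eqref{eq:tree} at $t=t_I$ gives $\prod_Bw_B\le r^{k-1}w_I$, and likewise for $I'$. By the first inequality in~\eqref{eq:cutbound}, a diagram with three or more blocks is then at most $Cwr/s$.

The only tree with two blocks joins their linear parts. As these solve the heat equation, it equals
\begin{equation}
\label{eq:oneline}
\chi\sum_{x,y}u_I(x)\,p_s(x-y)\,u_{I'}(y),\qquad u_I(x)=\partial_xW_I^{t_I}(0),
\end{equation}
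with $u_{I'}$ defined in the same way from $W'$. We have $\|u_I\|_1\le Cw_I$ by (a), and $\sum_xu_I(x)=\partial_\rho\kappa_I$ by~\eqref{eq:sumrule}.

It remains to localise $u_I$. Consider $\sum_{A\ni x}|(M^t_B)_A|$ as a function of $x$. Under $P_\sigma$ it is at most convolved with $p_\sigma$. An insertion multiplies it by at most $C$ outside $b_0$, and leaves it bounded on $b_0$. It is therefore at most $C\sum_{j\in B}\sum_{y\in b_0}p_{t-t_j}(x-y)$. Since $W_I$ is a combination of $*$-products of the $M_B$, the tail estimate in~\eqref{eq:heat} gives, for a large enough constant $C_1$,
\begin{equation}
\label{eq:local}
\sum_{|x|>C_1\sqrt r\,\ln s}|u_I(x)|\le Cs^{-2m}.
\end{equation}
Inserting the last estimate of~\eqref{eq:heat} into~\eqref{eq:oneline}, and noting that $w\ge cs^{1-m}$, we arrive at the factorisation
\begin{equation}
\label{eq:factor}
\kappa=\frac{\chi}{4\pi s}\,\partial_\rho\kappa_I\,\partial_\rho\kappa_{I'}+O\!\left(w\,\frac{r\ln^2s}{s}+w\,s^{-\delta}\right).
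\end{equation}
Two distant groups of events thus communicate through a single diffusing density fluctuation.

\section{Application to the integrated current}
\label{sec:cumulants}

Let $a_k(T)$ be the coefficient of $\lambda^k$ in
\begin{equation}
\label{eq:defa}
\sum_{m\ge1}\int_{[0,T]^{m-1}}\kappa(V,\dots,V)\,\dd s .
\end{equation}
Only $m\le k$ contributes. Taking the adjoint changes $\lambda$ into $-\lambda$ in $V$, so $a_k=0$ for odd $k$. At second order,
\begin{equation}
\label{eq:a2}
a_2(T)=\chi-2\chi\int_0^T\big[p_s(o)-p_s(o')\big]\,\dd s=\chi-\frac\chi D\big[1-p_T(o)\big],
\end{equation}
in agreement with~\eqref{eq:variance}.

\subsection{Three dimensions and more}

For $D\ge3$ the bound~\eqref{eq:chain} is integrable. Dominated convergence in~\eqref{eq:Dyson} gives, for every $k$,
\begin{equation}
\label{eq:linear}
\lim_{t\to\infty}\frac{\moy{Q_t^k}_c}{t}=k!\,a_k(\infty).
\end{equation}
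The limit is finite, and is a polynomial in $\rho$.

\subsection{Cumulants at arbitrary density in \texorpdfstring{$D=2$}{D=2}}

Expand each $V$ into $J_-$, $J_+$ and $K$. A term of order $\lambda^{2n}$ with $j$ factors $J_\pm$ satisfies $2n\ge j+2(m-j)$. If it does not vanish, each $J_\pm$ marks a gap, and no gap is marked more than twice. The number of unmarked gaps is therefore at most $m-1-j/2\le n-1$. By~\eqref{eq:chain}, the integral over an unmarked gap costs one logarithm, and the integral over a marked gap converges.

Take $n\ge2$. In~\eqref{eq:Dyson}, we replace $(t-\sum_is_i)_+$ by $t$ on the cube $[0,t]^{m-1}$. The error is at most $\sum_i\int s_i|\kappa|\,\dd s$, so that
\begin{equation}
\label{eq:Qa}
\moy{Q_t^{2n}}_c=(2n)!\;t\,a_{2n}(t)+O\big(t(\ln t)^{n-2}\big).
\end{equation}

\textit{Recursion for the amplitudes}. ---
The derivative $\partial_Ta_{2n}$ is a sum of integrals in which one gap equals $T$ and the others are smaller. Put $\ell=\ln T$ and $T'=T\ell^{-2n-2}$.

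Consider first the region where a second gap exceeds $T'$. If one of the two long gaps is marked, its contribution is $O(T^{-1-\delta})$. If neither is marked, which requires $n\ge3$, its contribution is $O(T^{-1}\ell^{n-3}\ln\ell)$.

In the remaining region we use~\eqref{eq:factor}. There are at most $2n-2$ other gaps, so the error integrates to $O(T^{-1}\ell^{-2})$. The main term factorises into two integrals of the form~\eqref{eq:defa}. Hence
\begin{equation}
\label{eq:flow}
T\,\partial_Ta_{2n}(T)=\frac{\chi}{4\pi}\sum_{k=1}^{n-1}\partial_\rho a_{2k}(T')\,\partial_\rho a_{2n-2k}(T')+
\begin{cases}O(\ell^{-2}),&n=2,\\ O(\ell^{n-3}\ln\ell),&n\ge3.\end{cases}
\end{equation}
The $a_k(T)$ are polynomials in $\rho$ whose degree is bounded independently of $T$. By interpolation, an asymptotic estimate valid at each $\rho$ can thus be differentiated in $\rho$. Starting from~\eqref{eq:a2}, induction on $n$ gives $a_{2n}(T)=\alpha_n\ell^{n-1}+O(\ell^{n-2}\ln\ell)$, where the factor $\ln\ell$ is absent for $n=2$. Since $\partial_\theta=\sqrt\chi\,\partial_\rho$, the amplitudes satisfy
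\begin{equation}
\label{eq:recursion}
\alpha_1=\frac\chi2=\frac{\sin^2\theta}{8},\qquad (n-1)\,\alpha_n=\frac1{4\pi}\sum_{k=1}^{n-1}\partial_\theta\alpha_k\,\partial_\theta\alpha_{n-k}.
\end{equation}

\textit{Solution of the recursion}. ---
For the formal series $H(u,\theta)=\sum_{n\ge1}\alpha_nu^{n-1}$, Eq.~\eqref{eq:recursion} is the Hamilton--Jacobi equation $\partial_uH=(\partial_\theta H)^2/(4\pi)$, with $H(0,\theta)=\alpha_1(\theta)$. Direct differentiation shows that its solution is
\begin{equation}
\label{eq:HJ}
H=\frac{\sin^2\vartheta}{8}-\frac{\pi(\vartheta-\theta)^2}{u},\qquad\text{where}\qquad\vartheta=\theta+\frac{u}{16\pi}\sin2\vartheta .
\end{equation}
Moreover $\partial_u(uH)=\frac18\sin^2\vartheta$. Lagrange's inversion formula applied to this function gives $\alpha_n=\partial_\theta^{n-2}(\sin^n2\theta)/[8\,n!\,(16\pi)^{n-1}]$. With~\eqref{eq:Qa}, we obtain our main result: for every $n\ge2$ and every density $\rho=\sin^2(\theta/2)$,
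\begin{equation}
\label{eq:main}
\boxed{\;\moy{Q_t^{2n}}_c=\frac{(2n)!}{8\,n!}\,\frac{\dd^{n-2}}{\dd\theta^{n-2}}\big(\sin^n2\theta\big)\;t\left(\frac{\ln t}{16\pi}\right)^{n-1}+O\big(t(\ln t)^{n-2}\ln\ln t\big).\;}
\end{equation}
The first two cases are
\begin{align}
\moy{Q_t^4}_c&=\frac{3}{2\pi}\,\chi(1-4\chi)\,t\ln t+O(t),\label{eq:fourth}\\
\moy{Q_t^6}_c&=\frac{45}{8\pi^2}\,\chi(1-4\chi)(1-8\chi)\,t\ln^2t+O(t\ln t\,\ln\ln t).
\end{align}
For each $n$ the amplitude is a nonzero polynomial in $\rho$, so $t(\ln t)^{n-1}$ is the exact order of growth at all but finitely many densities. Half filling is an exception for every $n\ge2$.

\subsection{Half filling in \texorpdfstring{$D=2$}{D=2}}

We now show that at $\rho=1/2$ the subleading logarithms also cancel. Let all the operators be $J$ or $K$. If $I$ contains an odd number of $J$'s, the reflection exchanging $o$ and $o'$ shows that $\kappa_I=0$ at all densities. If the number is even, particle--hole symmetry makes $\kappa_I$ invariant under $\rho\to1-\rho$. In both cases~\eqref{eq:sumrule} gives
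\begin{equation}
\label{eq:nomass}
\sum_xu_I(x)=0\qquad\text{at }\rho=\tfrac12 .
\end{equation}
Let $r=1+t_I-t_{\min I}$ and $\sigma=t-t_I$. We prove by induction on $|I|$ that
\begin{equation}
\label{eq:half}
|\kappa_I|\le Cw_I\,r^{-\delta},\qquad \sup_x|\partial_xW_I^t(0)|\le Cw_I\,g(\sigma)\,(r+\sigma)^{-\delta}.
\end{equation}
These follow from~\eqref{eq:bounds} when $r$, respectively $r+\sigma$, is bounded.

Suppose first that $r\le\sqrt\sigma$, which covers the case $|I|=1$. By~\eqref{eq:nomass},
\begin{equation}
\partial_xW_I^t(0)=\sum_yu_I(y)\,[p_\sigma(x-y)-p_\sigma(x)].
\end{equation}
Using~\eqref{eq:heat} and~\eqref{eq:local} with $s=\sigma$, this is $O(w_I\sigma^{-5/4}\ln\sigma)$, which gives the second inequality.

Suppose next that $r>\sqrt\sigma$. The quantity $\chi\,\partial_xW_I^t(0)$ is the connected correlation of the operators in $I$ with one extra operator, namely multiplication by $\eta_x-\rho$ at time $t$. We cut the longest gap $s$ inside $I$, as in Section~\ref{sec:cut}. Then $s\ge cr\ge c\sqrt{r+\sigma}$, and every block that meets $I$ has age at most $Cs$.

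A block made of the extra operator alone has a single line, so it lies on no cycle. Diagrams with a cycle therefore gain $s^{-\delta}$ over~\eqref{eq:cutbound}, as before. A tree has at least two leaves, and these are blocks with a single line. At least one of them does not contain the extra operator, and is a proper subset of $I$. By the induction hypothesis its pinned norm gains $s^{-\delta}$. Taking as root a block that meets $I$ on the other side of the cut, we find that trees also gain $s^{-\delta}$. This proves the second inequality. The same argument without the extra operator proves the first.

The first bound in~\eqref{eq:half} is integrable over all the gaps. Hence~\eqref{eq:linear} holds for every $k$ in $D=2$ at $\rho=1/2$.

\section{Large deviations of the current in \texorpdfstring{$D=2$}{D=2}}
\label{sec:LD}

According to~\eqref{eq:main}, all the cumulants contribute equally to $\ln\moy{e^{\lambda Q_t}}$ when $\lambda=\mu/\sqrt{\ln t}$ with $\mu$ fixed. Estimates at fixed order do not justify summing the series, so we compute the limit by matching bounds. We use the standard entropy and Feynman--Kac methods~\cite{KL}. The logarithmic density profile and the use of the concavity of $\rho(1-\rho)$ come from the work of Chang, Landim and Lee on the occupation time~\cite{CLL,LCL}. The role of vortices was identified in~\cite{BDL,BVGB}.

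A flow is an antisymmetric function on oriented bonds. Let $j_0$ be the unit flow on $b_0$. By Fourier transform, the square-summable flows split into two orthogonal subspaces, in which the finitely supported gradients and the finitely supported divergence-free flows are respectively dense. Each component of $j_0$ has squared norm $1/2$. Given $\varepsilon>0$, we can thus choose a finitely supported divergence-free flow $\phi$ and a finitely supported function $U$ such that
\begin{equation}
\label{eq:flows}
2\phi_{b_0}-\sum_b\phi_b^2\ge\frac12-\varepsilon,\qquad \sum_b\psi_b^2\le\frac12+\varepsilon,\qquad\text{where }\psi=j_0-\nabla U .
\end{equation}

\subsection{Lower bound}

Fix $\vartheta\in(0,\pi)$ and put $R=\sqrt t/\ln t$. Let $\theta_x=\vartheta$ in a fixed disc containing $b_0$ and the support of $\phi$, let $\theta_x=\theta$ for $|x|\ge R$, and interpolate linearly in $\ln|x|$. Consider the exclusion process with jump rates
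\begin{equation}
c_{xy}=\frac{\tan(\theta_y/2)}{\tan(\theta_x/2)}+\lambda\phi_{xy},
\end{equation}
which are positive for small $\lambda$. The product measure with densities $\rho_x=\sin^2(\theta_x/2)$ is exactly stationary. Indeed, the first term satisfies detailed balance. The second acts only where the density is constant, and $\sum_{x,y}\phi_{xy}\eta_x(1-\eta_y)=0$.

The mean current through $b_0$ is $\frac12\lambda\phi_{b_0}\sin^2\vartheta$ per unit time. The relative entropy with respect to the SEP is $O(R^2)$ for the initial state, plus $t\sum_{x,y}\rho_x(1-\rho_y)(c_{xy}\ln c_{xy}-c_{xy}+1)$ for the dynamics, where the sum is over ordered pairs of neighbours. A bond in the support of $\phi$ contributes $\frac14\lambda^2\phi_b^2\sin^2\vartheta+O(|\lambda|^3)$ to this sum. Any other bond contributes $\sin^2[(\theta_x-\theta_y)/2]$. Jensen's inequality and~\eqref{eq:flows} give
\begin{equation}
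\label{eq:lower}
\frac1t\ln\moy{e^{\lambda Q_t}}\ge\frac{\lambda^2\sin^2\vartheta}{4}\Big(\frac12-\varepsilon\Big)-\sum_{b=(x,y)}\sin^2\frac{\theta_x-\theta_y}{2}-O\!\left(|\lambda|^3+\frac{R^2}{t}\right).
\end{equation}
For the logarithmic profile, the sum over bonds equals $[\pi(\vartheta-\theta)^2+o(1)]/\ln t$.

\subsection{Upper bound}

Let $Q_t^\psi$ be the sum of the integrated currents through all bonds, weighted by $\psi$. By conservation of particles, $Q_t-Q_t^\psi=\sum_xU_x[\eta_x(t)-\eta_x(0)]$, which is bounded.

Let $\Lambda$ be a square centred at $o$, of side $R\simeq\sqrt t\,\ln t$. Let $\Omega$ be the set of configurations whose density in $\Lambda$ is within $\varepsilon$ of $\rho$. By stationarity and Hoeffding's inequality, the process is outside $\Omega$ at some time before $t$ with probability at most $C(1+tR)e^{-2\varepsilon^2R^2}$. Since $\moy{e^{2\lambda Q_t}}\le e^{Ct}$, the Cauchy--Schwarz inequality shows that this event contributes $o(1)$ to $\moy{e^{\lambda Q_t}}$.

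On the complementary event, we bound the tilted semigroup killed outside $\Omega$ by its quadratic form. Its growth rate is at most
\begin{equation}
\label{eq:FK}
\sup_f\Big\{\sum_b\big[\cosh(\lambda\psi_b)-1\big]\gamma_b-\mathcal E\Big\},\qquad
\gamma_b=\moy{f^2(\eta_x-\eta_y)^2}_\rho,\quad \mathcal E=\sum_b\mathcal E_b,\quad \mathcal E_b=\tfrac12\moy{(\tau_bf-f)^2}_\rho ,
\end{equation}
where $b=(x,y)$, $\moy{f^2}_\rho=1$, and $f$ vanishes outside $\Omega$. The terms odd in $\lambda$ have cancelled by antisymmetry. Only functions with $\mathcal E\le C\lambda^2$ can give a positive value, so we restrict to those.

Put $m_x=\moy{f^2\eta_x}_\rho$. As $\lambda\to0$, the measure with density $f^2$ becomes invariant in total variation under the permutations of any box of fixed size, uniformly in its position. In particular $m_x-m_y=o(1)$ for neighbours. The variance of the density in a box of $k$ sites is nonnegative, which gives $\moy{f^2\eta_x\eta_y}_\rho\ge m_x^2-1/k-o(1)$. As $k$ is arbitrary,
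\begin{equation}
\label{eq:gamma}
\gamma_b\le2m_x(1-m_x)+o(1),\qquad\text{uniformly in }b .
\end{equation}
The first term in~\eqref{eq:FK} is thus at most $\lambda^2[(\frac12+\varepsilon)\,m_o(1-m_o)+o(1)]$.

Next, apply the Cauchy--Schwarz inequality to $m_x-m_y=\frac12\moy{(f^2-\tau_bf^2)(\eta_x-\eta_y)}_\rho$. This gives $(m_x-m_y)^2\le2\gamma_b\mathcal E_b$. Define
\begin{equation}
\Theta_\varepsilon(m)=\int_0^m\frac{\dd\nu}{\sqrt{\nu(1-\nu)+\varepsilon}},\qquad v_x=\Theta_\varepsilon(m_x).
\end{equation}
By~\eqref{eq:gamma}, $\sum_b(v_x-v_y)^2\le4\mathcal E$ for small $\lambda$.

Let $\bar v$ and $\bar m$ be the averages over $\Lambda$, so that $|\bar m-\rho|\le\varepsilon$. In two dimensions the Poincar\'e inequality gives $|\Lambda|^{-1}\sum_{x\in\Lambda}(v_x-\bar v)^2\le C\mathcal E=o(1)$. Hence $\bar v=\Theta_\varepsilon(\bar m)+o(1)$. The least energy of a unit flow from $o$ to the uniform distribution on $\Lambda$ is $\ln R/(2\pi)+O(1)$, by the asymptotics of the lattice Green's function. A last use of the Cauchy--Schwarz inequality gives
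\begin{equation}
\mathcal E\ge\frac{\pi+o(1)}{\ln t}\,(v_o-\bar v)^2 .
\end{equation}
Finally, $\Theta_\varepsilon(m)\to2\arcsin\sqrt m$ uniformly as $\varepsilon\to0$. Writing $m_o=\sin^2(\vartheta/2)$, we see that~\eqref{eq:FK} matches~\eqref{eq:lower} when $t\to\infty$ and then $\varepsilon\to0$. For every real $\mu$, therefore,
\begin{equation}
\label{eq:Psi}
\boxed{\;\lim_{t\to\infty}\frac{\ln t}{t}\,\ln\moy{e^{\mu Q_t/\sqrt{\ln t}}}=\Psi(\mu)=\max_{0\le\vartheta\le\pi}\left[\frac{\mu^2}{8}\sin^2\vartheta-\pi(\vartheta-\theta)^2\right].\;}
\end{equation}

\subsection{Discussion and rate function}

By particle--hole symmetry we may take $\theta\le\pi/2$. The maximiser then lies in $[\theta,\pi/2]$, and $E=2\vartheta$ solves Kepler's equation
\begin{equation}
E-\frac{\mu^2}{8\pi}\sin E=2\theta .
\end{equation}
The left-hand side is convex on $[0,\pi]$ and vanishes at $0$, so the root is unique and simple. Thus $\Psi$ is real analytic. Comparison with~\eqref{eq:HJ} shows that its Taylor series is $\sum_n\alpha_n\mu^{2n}$, so the two independent calculations agree at all orders.

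By the G\"artner--Ellis theorem~\cite{DZ}, $Q_t\sqrt{\ln t}/t$ satisfies a large deviation principle at speed $t/\ln t$, with rate function
\begin{equation}
\label{eq:rate}
\Phi(q)=\sup_\mu\,[\mu q-\Psi(\mu)]=\min_{0<\vartheta<\pi}\left[\frac{2q^2}{\sin^2\vartheta}+\pi(\vartheta-\theta)^2\right].
\end{equation}
The second equality holds because the bracket is convex in $\vartheta$, and is stationary at the maximiser in~\eqref{eq:Psi} when $q=\Psi'(\mu)$.

This formula has a simple interpretation. The vortices around the bond produce a Gaussian current whose variance is set by the \emph{local} density $\sin^2(\vartheta/2)$. In two dimensions this density can be changed at a cost of order $t/\ln t$ only, and large currents move it towards $1/2$. The same picture accounts for~\eqref{eq:fourth}, which is $3(\partial_\rho\chi)^2$ times the variance of the occupation time. At half filling nothing is gained by changing the density, and $\Phi(q)=2q^2$.

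The two bounds also apply when $\lambda$ is small and fixed. We take $\vartheta=\pi/2$ in~\eqref{eq:lower}, and use $\gamma_b\le\frac12+o(1)$ in~\eqref{eq:FK}. The upper and lower limits of $t^{-1}\ln\moy{e^{\lambda Q_t}}$ as $t\to\infty$ are then both $\lambda^2/8+o(\lambda^2)$, \emph{at every density} $0<\rho<1$, whereas the variance would suggest $\chi\lambda^2/2$. Away from half filling, the limits $t\to\infty$ and $\lambda\to0$ therefore do not commute.

Finally, a stationary saddle point such as that of~\cite{BVGB} can only produce cumulants linear in $t$. By~\eqref{eq:fourth}, it cannot describe the fourth cumulant in $D=2$ unless $\rho=1/2$.

\section{Conclusion}
\label{sec:conclusion}

We have extended the analysis of the current through a bond of $\mathbb Z^D$ from the variance to the cumulants of all orders. For $D\ge3$ each cumulant divided by $t$ converges. The plane is a marginal case: the cumulant of order $2n$ carries $n-1$ logarithms, with the amplitude~\eqref{eq:main}, and the corresponding large deviations are given by~\eqref{eq:Psi} and~\eqref{eq:rate}. The logarithms come from the slow relaxation of the density around the bond, and they cancel at half filling.

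Several questions remain. We have no closed form for the constants in~\eqref{eq:linear} beyond the variance, nor for the probability of currents of order $t$. The full statistics on the comb lattice of~\cite{BVGB} is not addressed here. It would also be interesting to establish the factorisation~\eqref{eq:factor} for lattice gases to which facts (A) and (B) do not apply.

\appendix
\section{Smoothing by the exclusion dynamics}
\label{app:smoothing}

We prove that, for multi-affine $F$ of bounded degree,
\begin{equation}
\label{eq:commute}
\Big\|\partial_yP_tF-\sum_xp_t(x-y)\,P_t\partial_xF\Big\|\le C(1+t)^{-1/3}\min\big\{\pin F,\;g(t)\|F\|\big\}.
\end{equation}
This implies~\eqref{eq:smoothing}. The first bound there follows from $\sum_x|\partial_xF(z)|\le C\|F\|$. The bound on $(\partial_y-\partial_{y'})P_tF$ for $y\sim y'$ follows from the estimate on $\|\nabla p_t\|_1$. For $\partial_{y'}\partial_yP_tF$, differentiate the polynomial in~\eqref{eq:commute}, and apply the first bound to $P_t\partial_xF$. The hierarchy used below is similar to that of the $v$-functions of~\cite{FPSV}.

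\medskip
\textit{Reduction to cumulants of labelled particles}. ---
Let $X_t$ be the random permutation generated by exchanges at unit rate on every bond. We may take $F(z)=\sum_aT(a)\prod_{i=1}^kz_{a_i}$, with $T$ symmetric. Here and below, tuples $a$ have distinct entries. Setting $f_1=\delta_y$ and $f_i=z$ for $i\ge2$, we have
\begin{equation}
\partial_yP_tF(z)=k\sum_aT(a)\,\mathbb E\prod_if_i(X_ta_i)=k\sum_{B\ni1}\sum_aT(a)\,c_B(t,a_B)\,\mathbb E\prod_{i\notin B}z_{X_ta_i},
\end{equation}
where $c_B$ is the joint cumulant of the variables $f_i(X_ta_i)$, $i\in B$. The term $B=\{1\}$ is the sum subtracted in~\eqref{eq:commute}.

For a function $c$ of a tuple, let $n[c](x)$ be its Euclidean norm over the tuples in which one chosen label is at $x$. We choose the label $1$ whenever it is present. By~\eqref{eq:Littlewood}, a term with $|B|\ge2$ is at most $C\min\{\|n[c_B]\|_1\pin T,\ \|n[c_B]\|_\infty\|T\|\}$. It is thus enough to show that, for $B\ni 1$ and $|B|\ge2$,
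\begin{equation}
\label{eq:goal}
\|n[c_B]\|_1+\frac{\|n[c_B]\|_\infty}{g(t)}\le C\,\frac{\ln^{|B|-1}(2+t)}{\sqrt{1+t}} .
\end{equation}

\textit{Equation for the cumulants}. ---
Write $\Delta_bc(a)=c(\tau_ba)-c(a)$. The moments evolve with the generator $\sum_b\Delta_b$, so the generating function $c=\sum_Bh_Bc_B$ obeys $\partial_tc=\sum_b(e^{\Delta_bc}-1)$. A bond contains at most two of the points $a_i$, so only the linear and quadratic terms survive. For $|B|\ge2$ the cumulant vanishes at $t=0$, and
\begin{equation}
\label{eq:Duhamel}
c_B(t,a)=\int_0^t\mathbb E\,S_B(s,X_{t-s}a)\,\dd s,\qquad S_B=\frac12\sum_{\emptyset\neq B'\subsetneq B}\sum_b\Delta_bc_{B'}\,\Delta_bc_{B\setminus B'} .
\end{equation}
A term of $S_B$ vanishes unless $b$ joins a point of $B'$ to a point of $B\setminus B'$.

Define $d_B(x)=\sum_{x'\sim x}|c_B(x')-c_B(x)|$ if $|B|=1$, and $d_B(x)=\sum_{|x'-x|\le1}n[c_B](x')$ otherwise. Let $B'$ be the block containing the chosen label. Once its points are fixed, one point of $B\setminus B'$ is confined to a bounded number of sites. Summing the squares over $B\setminus B'$ first, we get
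\begin{equation}
\label{eq:source}
n[S_B](x)\le C\sum_{B'}d_{B'}(x)\,\|d_{B\setminus B'}\|_\infty ,
\end{equation}
where the last norm is maximised over the choice of label.

\textit{Gain due to adjacency}. ---
Let $S$ be supported on tuples that contain two adjacent points, and let $\tilde S(a)=\mathbb E\,S(X_sa)$. Say that the chosen label is $1$, and that $a_1=x$. By the Cauchy--Schwarz inequality,
\begin{equation}
|\tilde S(a)|\le\sum_{x'}\mathbb P\big(X_sx=x',\ X_sa\text{ has two adjacent points}\big)^{1/2}\;\mathbb E\big[\mathbf 1_{X_sx=x'}|S(X_sa)|^2\big]^{1/2}.
\end{equation}
The set $X_sa$ is an exclusion process, whose one-site probabilities are at most $Cg(s)$ and have a bounded sum. By fact~(B), the probability above is at most $Cg(s)^2$, whether or not $x'$ belongs to the adjacent pair. Since $X_s$ is a bijection, the expectation summed over the other entries of $a$ equals $p_s(x'-x)\,n[S](x')^2$. Minkowski's inequality gives
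\begin{equation}
\label{eq:kernel}
n[\tilde S](x)\le C\sum_{x'}q_s(x-x')\,n[S](x'),\qquad q_s=g(s)\sqrt{p_s},\qquad \|q_s\|_1+\frac{\|q_s\|_\infty}{g(s)}\le\frac{C}{\sqrt{1+s}} .
\end{equation}
The last bound follows from~\eqref{eq:heat} and $D\ge2$.

\textit{Induction}. ---
We claim that the right-hand side of~\eqref{eq:goal} bounds $\|d_B\|_\infty$ when $1\notin B$, and bounds $\|d_B\|_1+\|d_B\|_\infty/g(t)$ when $1\in B$. For $|B|=1$ this follows from~\eqref{eq:heat}.

For $|B|\ge2$, the induction hypothesis and~\eqref{eq:source} bound the corresponding norms of $n[S_B]$ at time $s$ by $C(1+s)^{-1}\ln^{|B|-2}(2+s)$. We insert this into~\eqref{eq:Duhamel} and use~\eqref{eq:kernel}. For the supremum norm with $1\in B$, we use $\|q_{t-s}\|_\infty\|n[S_B]\|_1$ when $s<t/2$, and $\|q_{t-s}\|_1\|n[S_B]\|_\infty$ when $s>t/2$. Both provide the factor $g(t)$. In every case the remaining time integral is
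\begin{equation}
\int_0^t\frac{\dd s}{(1+s)\sqrt{1+t-s}}\le C\,\frac{\ln(2+t)}{\sqrt{1+t}} .
\end{equation}
This proves the claim, and with it~\eqref{eq:goal} and~\eqref{eq:commute}.

\end{document}
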